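\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Quaternionic unitary groups with good reduction]{Quaternionic unitary groups with good reduction, quadratic subfields, and signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of I.A.~Rapinchuk's finiteness theorem for the groups with good reduction attached to quaternionic skew-hermitian forms over a 2-dimensional global field. We deduce it by classical arguments from the earlier theorem for quadratic forms, applied to the base field and to one quadratic extension. The unramified cohomology of function fields of conics is not needed, and the proof works in every characteristic $\neq 2$.
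\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Chernousov, A.S.~Rapinchuk, and I.A.~Rapinchuk have conjectured that an absolutely almost simple group over a finitely generated field has only finitely many forms with good reduction at a divisorial set of places \cite[Conjecture A]{Spinor}. They proved the finiteness for spinor groups of quadratic forms over {\it 2-dimensional global fields} of characteristic $\neq 2$, that is, over function fields of curves over number fields and of surfaces over finite fields. The groups of type $\mathsf{D}$ defined by skew-hermitian forms over quaternion algebras were left open. In characteristic 0, they were recently treated by I.A.~Rapinchuk \cite[Theorem 1.1]{Rap}. Our purpose is to give a simpler proof of his theorem, which also covers odd characteristic.

\begin{thm}\label{T-Main}
Let $V$ be a divisorial set of places of a 2-dimensional global field $K$ of characteristic $\neq 2$, and let $n \geq 2$. Consider the universal covers $\tilde{G}$ of the groups $G = \SU_n(h,D)$, where $D$ runs through the quaternion division $K$-algebras with their canonical involutions and $h$ through the nondegenerate $n$-dimensional skew-hermitian forms over $D$. Up to $K$-isomorphism, only finitely many of the groups $\tilde{G}$ have good reduction at every $v \in V$.
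\end{thm}

(The condition $n \geq 2$ says that $G$ is semisimple, so that $\tilde G$ is defined. For $n = 1$, the group $G$ is a 1-dimensional torus, and the corresponding statement for $G$ follows from the finiteness of the group of unramified square classes, see \S2.1.)

\vskip2mm

As in \cite{Rap}, this has an application to the genus $\gen_K(G)$, the set of $K$-isomorphism classes of inner forms of $G$ whose maximal $K$-tori are, up to isomorphism, the same as those of $G$.

\begin{thm}[{\cite[Theorem 1.2]{Rap}}]\label{T-Genus}
Over a 2-dimensional global field $K$ of characteristic 0, the spinor group of every nondegenerate quadratic form of dimension $\geq 10$ has finite genus.
\end{thm}

Let us compare the two proofs of Theorem \ref{T-Main}. Following Srinivasan \cite{Sri}, the proof in \cite{Rap} splits $D$ by the function field $K(Q)$ of its conic and uses the injectivity theorem of Parimala, Sridharan, and Suresh. The field $K(Q)$ is 3-dimensional, and the main work is to show that its unramified cohomology is finite. This takes the Bloch--Kato conjecture and a theorem of Kahn, Rost, and Sujatha in degree 3, a theorem of Colliot-Th\'el\`ene in degree 4, and Jannsen's Hasse principle together with a theorem of Colliot-Th\'el\`ene and Parimala in degrees $\geq 5$. We bypass this finiteness statement \cite[Theorem 1.3]{Rap} and do not reprove it.

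Instead, we split $D = (a,b)$ by its subfield $E = K(\sqrt{a})$, which is again a 2-dimensional global field. Some information about $h$ is lost over $E$. By an exact sequence of Lewis \cite{Lewis}, the loss is measured by a quadratic form $q$ over $K$, taken modulo multiples of the norm form $N$ of $D$. The form $q$ may be ramified, but its residues are multiples of $N$. The key point is that ramification of this kind can be removed without losing control of the dimension.

\begin{thm}\label{T-Lift}
Let $A$ be a finitely generated unique factorization domain whose fraction field $K$ is a 2-dimensional global field. Suppose that $2, a, b \in A^{\times}$, and set $N = \qf{1,-a}\qf{1,-b}$. Let $q$ be a quadratic form over $K$ whose second residues satisfy
$$
\partial_v q \in N \cdot W(K^{(v)})
$$
at all height one primes $v$ of $A$. Then there is a quadratic form $q'$ over $K$, unramified at all these $v$, such that
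$$
q' \equiv q \pmod{N \cdot W(K)} \qquad \text{and} \qquad \dim q' \leq 5 \dim q + 20.
$$
\end{thm}

The proof of Theorem \ref{T-Lift} uses only the Hasse--Minkowski theorem and Weierstrass approximation. The one deep input to Theorem \ref{T-Main} is therefore the quadratic case from \cite{Spinor}, stated below as Theorem \ref{T-CRR}. Its two main ingredients, the Milnor conjecture and the finiteness of the degree 3 unramified cohomology of $K$ itself, are also used in \cite{Rap}.

Several ideas come from earlier work. The preliminary reductions in \S\ref{S:Reduction} follow \cite{Spinor} and \cite{Rap}. Lemma \ref{L-Lewis} is a part of Lewis's sequence. Generalizations of that sequence were used by Bayer-Fluckiger and Parimala \cite{BP} to classify hermitian forms, and by First \cite{First} to study residue complexes of algebras of index 2. The use of an unramified splitting field in Lemma \ref{L-Local} and the idea of removing ramification by a multiple of $D$ appear in \cite{Sri} and \cite{Rap}. In particular, Step 1 in \S\ref{S:Lift} is the Witt ring version of the correction by $[D] \cup \chi_{\alpha}$ in \cite[\S6]{Rap}. Finally, Lemma \ref{L-Real} is an explicit bound for the stability index in the sense of Br\"ocker \cite{Brocker}, obtained by a standard separation argument. We include proofs of all these lemmas.

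\vskip3mm

\noindent {\bf Notations and conventions.} For a discrete valuation $v$ of a field $F$, we write $F_v$ for the completion, $\cO_v \subset F_v$ for its valuation ring, and $F^{(v)}$ for the residue field. A reductive $F$-group has {\it good reduction} at $v$ if its base change to $F_v$ is the generic fiber of a reductive group scheme over $\cO_v$.

All forms are nondegenerate, and are considered only in characteristic $\neq 2$. We identify quadratic and symmetric bilinear forms, write tensor products by juxtaposition, and use the same letter for a form and its Witt class. The Witt ring of $F$ is $W(F)$, and $I(F)$ is the ideal of even-dimensional forms.

\section{Background on divisorial sets and quadratic forms}\label{S:Background}

\noindent {\bf 2.1. Divisorial sets.} Let $K$ be a 2-dimensional global field. A set of places of $K$ is {\it divisorial} if it is given by the prime divisors of a normal integral scheme of finite type over $\Z$ with function field $K$. For a normal finitely generated ring $A$ with fraction field $K$, let $V_A$ be the divisorial set given by the height one primes of $A$. The residue fields $K^{(v)}$ for $v \in V_A$ are global fields.

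Every divisorial set contains some $V_A$, and shrinking $V$ only strengthens the finiteness statements we consider. The class group of $A$ is finitely generated \cite[Corollaire 1]{Kahn}. So, after inverting one element, we may assume that $A$ is a unique factorization domain in which finitely many prescribed elements of $K^{\times}$ are units. Any $\lambda \in K^{\times}$ with $v(\lambda)$ even for all $v \in V_A$ then lies in $A^{\times} K^{\times 2}$. Since $A^{\times}$ is finitely generated \cite[Ch.~2, \S7]{Lang}, such $\lambda$ fall into finitely many square classes.

\vskip3mm

\noindent {\bf 2.2. Residues.} Let $v$ be a discrete valuation of a field $F$ with $\operatorname{char} F^{(v)} \neq 2$, and fix a uniformizer $\pi$. The second residue homomorphism $\partial_v \colon W(F) \to W(F^{(v)})$ is defined by $\partial_v\qf{u} = 0$ and $\partial_v\qf{\pi u} = \qf{\bar{u}}$ for units $u$. We call $q$ {\it unramified} at $v$ if $\partial_v q = 0$. By Springer's theorem, this holds exactly when $q$ can be diagonalized over $F_v$ with unit entries \cite[Ch.~VI, \S1]{Lam}.

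Two properties follow at once from the definition. If $N$ is a diagonal form with unit entries, then $\partial_v(Nq) = N \partial_v q$, where we keep the letter $N$ for the reduction. Also, the residue of a 2-fold Pfister form $\qf{1,f,g,fg}$ lies in $I(F^{(v)})$.

\vskip3mm

\noindent {\bf 2.3. Three classical theorems.} We will use the following facts.

\begin{enumerate}[leftmargin=3em]
\item[(J)] Let $F(\sqrt{a})/F$ be a quadratic field extension. If $\qf{1,-a}\qf{\lambda_1, \dots, \lambda_m}$ is hyperbolic over $F$, then the hermitian form $\sum \lambda_l \bar{x}_l y_l$ on $F(\sqrt{a})^m$ is hyperbolic (Jacobson, see \cite[Ch.~10, Theorem 1.1]{Scharlau}).

\item[(P)] Let $N$ be a 2-fold Pfister form over $F$, and let $F(N)$ be the function field of the quadric $N = 0$. The kernel of $W(F) \to W(F(N))$ is $N \cdot W(F)$ (see \cite[Ch.~X, \S4]{Lam}).

\item[(HM)] If $F$ is a global field, an element of $I(F)^3$ with signature 0 at every real place is 0. In particular, $I(F)^3 = 0$ if $F$ has no real places (Hasse--Minkowski, see \cite[Ch.~VI, \S3]{Lam}).
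\end{enumerate}

\vskip2mm

\noindent {\bf 2.4. The quadratic case.} Our starting point is the following result.

\begin{thm}[{\cite[Theorem 1.1]{Spinor}}]\label{T-CRR}
Let $V$ be a divisorial set of places of a 2-dimensional global field $K$ of characteristic $\neq 2$, and let $m \geq 5$. Up to $K$-isomorphism, only finitely many spinor groups of $m$-dimensional quadratic forms over $K$ have good reduction at every $v \in V$.
\end{thm}

\begin{cor}\label{C-Quad}
Let $K$ and $A$ be as in {\rm \S2.1}, with $2 \in A^{\times}$. For each $m$, there are only finitely many isometry classes of $m$-dimensional quadratic forms over $K$ that are unramified at all $v \in V_A$.
\end{cor}

\begin{proof}
Adding a fixed form $\qf{1, \dots, 1}$ and using Witt cancellation, we may assume that $m$ is odd and $\geq 5$. The spinor groups of our forms have good reduction at all $v \in V_A$, and in odd dimension the spinor group determines the form up to a scalar \cite[\S26]{KMRT}. So the forms lie in finitely many similarity classes. If $q$ and $\lambda q$ are both unramified, then comparing determinants shows that $v(\lambda)$ is even for all $v \in V_A$. By \S2.1, this leaves finitely many square classes for $\lambda$.
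\end{proof}

\section{Skew-hermitian forms and a quadratic subfield}\label{S:Lewis}

Let $D = (a,b)$ be a quaternion division algebra over a field $F$, with generators $i$, $j$ satisfying $i^2 = a$, $j^2 = b$, $ij = -ji$, and with canonical involution $z \mapsto \bar{z}$. Set
$$
E = F(i) \qquad \text{and} \qquad N = \qf{1,-a}\qf{1,-b}.
$$
A skew-hermitian form on a right $D$-vector space satisfies $h(x\lambda, y\mu) = \bar{\lambda} h(x,y) \mu$ and $h(y,x) = -\overline{h(x,y)}$. The Witt group $W^{-}(D)$ of these forms is a $W(F)$-module, and by Witt cancellation a form is determined by its dimension and its Witt class \cite[Ch.~7, \S9]{Scharlau}. For a quadratic form $r = \qf{\lambda_1, \dots, \lambda_m}$ over $F$, we have the skew-hermitian form $r\qf{i} = \qf{\lambda_1 i, \dots, \lambda_m i}$.

Since $D = E \oplus jE$, we can define $\beta_h(x,y) \in E$ by requiring that $h(x,y) - j\beta_h(x,y) \in E$. The rule $\bar{z} j = jz$ for $z \in E$ shows that $\beta_h$ is a symmetric $E$-bilinear form and that
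\begin{equation}\label{E:beta}
h(x,y) = \overline{\beta_h(x,yj)} + j\beta_h(x,y).
\end{equation}
Hence $\beta_h$ is nondegenerate, of dimension $2 \dim h$ over $E$. A totally isotropic subspace for $h$ is one for $\beta_h$, so $\beta_h$ is hyperbolic whenever $h$ is.

\begin{lemma}[{cf.\ \cite{Lewis}}]\label{L-Lewis} \ \
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item If $\beta_h$ is hyperbolic, then $h = r\qf{i}$ in $W^-(D)$ for some quadratic form $r$ over $F$ with $\dim r \leq \dim h$.
\item If $\qf{1,-a}\, r \in N \cdot W(F)$, then $r\qf{i} = 0$ in $W^-(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $\dim h$, and may assume that $h$ is anisotropic and nonzero. Choose $x \neq 0$ with $\beta_h(x,x) = 0$. Then $h(x,x)$ is a nonzero pure quaternion in $E$, so it equals $\lambda i$ with $\lambda \in F^{\times}$, and $h \simeq \qf{\lambda i} \perp h'$. The binary form $\beta_{\qf{\lambda i}}$ is isotropic, hence hyperbolic. Therefore $\beta_{h'}$ is hyperbolic, and the induction hypothesis applies to $h'$.

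\vskip1mm

\noindent (ii) Since $\bar{j} i j = bi$, we have $\qf{1,-b}\qf{i} = 0$ in $W^-(D)$. Suppose $\qf{1,-a}\, r = N\varphi$. Replacing $r$ by $r \perp -\qf{1,-b}\varphi$ does not change the Witt class of $r\qf{i}$, so we may assume that $\qf{1,-a}\, r$ is hyperbolic. Write $r = \qf{\lambda_1, \dots, \lambda_m}$. The restriction of $r\qf{i}$ to $E^m \subset D^m$ is $i \sum \lambda_l \bar{x}_l y_l$, which by (J) vanishes on an $E$-subspace of dimension $m/2$. The $D$-span of this subspace is totally isotropic of dimension $m/2$, so $r\qf{i}$ is hyperbolic.
\end{proof}

\section{Skew-hermitian forms with good reduction}\label{S:GoodReduction}

We keep the notations of \S\ref{S:Lewis}. Let $v$ be a discrete valuation of $F$ with $\operatorname{char} F^{(v)} \neq 2$, and set $D_v = D \otimes_F F_v$. When $a, b \in \cO_v^{\times}$, the ring $\Lambda_v = \cO_v[i,j]$ is an Azumaya order in $D_v$. In this case, we call an $n$-dimensional skew-hermitian form {\it unimodular at $v$} if over $D_v$ it has a Gram matrix in $\GL_n(\Lambda_v)$.

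The first lemma, which passes from groups to forms, is standard (cf.\ \cite[Example 2.3]{CRR-MaxTori}, \cite[\S4]{Sri}, and \cite[Lemma 4.6]{Rap}).

\begin{lemma}\label{L-GR}
Suppose that $n \geq 2$ and that the universal cover $\tilde{G}$ of $\SU_n(h,D)$ has good reduction at $v$. Then $N$ is unramified at $v$. If moreover $a, b \in \cO_v^{\times}$, then $\lambda_v h$ is unimodular at $v$ for some $\lambda_v \in F_v^{\times}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the orthogonal involution of $B = M_n(D_v)$ adjoint to $h$, so that $\tilde{G} = \Spin(B,\sigma)$ over $F_v$. Let $P = \mathbf{PGO}_{2n}$ be the automorphism group scheme of the split $\cO_v$-algebra of degree $2n$ with hyperbolic orthogonal involution. It is an open and closed subgroup of $\mathbf{Aut}(\mathbf{Spin}_{2n})$, of index 3 if $n = 4$ and of index 1 otherwise (see \cite[Exp.~XXIV, 1.3]{SGA3} and \cite{CF}). A reductive model of $\tilde{G}$ is a form of $\mathbf{Spin}_{2n}$, so it defines an $\mathbf{Aut}(\mathbf{Spin}_{2n})$-torsor $\mathscr{T}$ over $\cO_v$. The pair $(B,\sigma)$ gives a $P$-subtorsor of the generic fiber of $\mathscr{T}$, that is, an $F_v$-point of the finite $\cO_v$-scheme $\mathscr{T}/P$. This point extends to $\cO_v$. Hence the $P$-torsor extends, and $B$ contains a $\sigma$-stable Azumaya order $\mathcal{B}$.

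In particular, the Brauer class of $D_v$ is unramified. So $D_v \simeq (u,u')$ for some $u, u' \in \cO_v^{\times}$, and the norm form $N$ is unramified.

Now let $a, b \in \cO_v^{\times}$. Azumaya orders are maximal \cite[\S7]{AG}, and the maximal orders of $B$ are conjugate \cite[\S17]{Reiner}. After a change of basis in $D_v^n$, we therefore have $\mathcal{B} = M_n(\Lambda_v)$. If $C$ is the Gram matrix of $h$ in this basis, then $\sigma(X) = C^{-1} \bar{X}^t C$, so conjugation by $C$ preserves $\mathcal{B}$. Automorphisms of an Azumaya algebra over a local ring are inner \cite[\S3]{AG}, whence $C \in F_v^{\times} \cdot \GL_n(\Lambda_v)$.
\end{proof}

Next, we determine the ramification of the two quadratic forms that occur in Lemma \ref{L-Lewis}.

\begin{lemma}\label{L-Local}
Suppose that $a, b \in \cO_v^{\times}$ and that $h$ is unimodular at $v$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
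\item The form $\beta_h$ is unramified at every place $w$ of $E$ above $v$.
\item If $h = r\qf{i}$ in $W^-(D)$, then $q = \qf{1,-a}\, r$ satisfies $\partial_v q \in N \cdot W(F^{(v)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $2a$ is a unit, $R = \cO_v[i]$ is the product of the rings $\cO_w$ for $w | v$, and we have $\Lambda_v = R \oplus jR$. Let $M$ be the $\Lambda_v$-span of a basis with Gram matrix in $\GL_n(\Lambda_v)$. By (\ref{E:beta}), for $x \in D_v^n$ we have
$$
\beta_h(x,M) \subset R \iff h(x,M) \subset \Lambda_v \iff x \in M.
$$
Thus $M$ is a self-dual $R$-lattice for $\beta_h$, which proves (i).

\vskip1mm

\noindent (ii) Choose a complete discretely valued extension $L/F_v$ with the same uniformizer and with residue field $F^{(v)}(N)$; any extension of the residue field can be realized in this way \cite[Theorem 29.1]{Matsumura}. The reduction of $\Lambda_v$ splits over $F^{(v)}(N)$, so Hensel's lemma gives $\Lambda_v \otimes \cO_L \simeq M_2(\cO_L)$, where $\cO_L$ is the valuation ring of $L$.

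Over $L$, Morita equivalence turns skew-hermitian forms into quadratic forms. It replaces each entry $z \in M_2(L)$ of a Gram matrix by the block
$\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right) z$,
and is $W(L)$-linear on Witt classes \cite[Ch.~10, \S3]{Scharlau}. It therefore takes $h$ to a form with Gram matrix in $\GL_{2n}(\cO_L)$, which is unramified. It takes $\qf{i}$ to a binary form over $\cO_L$ of determinant $\mathrm{Nrd}(i) = -a$, hence to $\qf{u}\qf{1,-a}$ for some $u \in \cO_L^{\times}$. The relation $h = r\qf{i}$ now shows that $\qf{u} q$ is unramified over $L$. So $\partial_v q$ vanishes over $F^{(v)}(N)$, and (P) gives the claim.
\end{proof}

\section{Proofs of Theorems \ref{T-Main} and \ref{T-Genus}, assuming Theorem \ref{T-Lift}}\label{S:Reduction}

\noindent {\it Proof of Theorem \ref{T-Main}.} We may assume that $V = V_A$ with $2 \in A^{\times}$. If $\tilde{G}$ has good reduction at all $v \in V$, then the norm form of $D$ is unramified at all $v \in V$ by Lemma \ref{L-GR}. A quaternion algebra is determined by its norm form, so Corollary \ref{C-Quad} leaves finitely many possibilities for $D$. We may thus fix $D = (a,b)$. Shrinking $V$ as in \S2.1, we may also assume that $A$ is a unique factorization domain and that $a, b \in A^{\times}$.

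Let $h$ be a form whose group $\tilde{G}$ has good reduction at all $v \in V$, and choose scalars $\lambda_v$ as in Lemma \ref{L-GR}. A fixed Gram matrix of $h$ lies in $\GL_n(\Lambda_v)$ for almost all $v$, so we can take almost all $\lambda_v$ equal to 1. By unique factorization, there is $\lambda \in K^{\times}$ with $v(\lambda) = v(\lambda_v)$ for all $v \in V$. The form $\lambda h$ defines the same group as $h$ and is unimodular at all $v \in V$. So it suffices to prove the finiteness of the set $\mathcal{H}$ of isometry classes of $n$-dimensional skew-hermitian forms over $D$ that are unimodular at all $v \in V$.

The field $E = K(i)$ is a 2-dimensional global field. Its subring $A[i]$ is finite and \'etale over $A$, hence normal, and $V_{A[i]}$ consists of the places above $V$. By Lemma \ref{L-Local}(i) and Corollary \ref{C-Quad} for $E$, the forms $\beta_h$ with $h \in \mathcal{H}$ lie in finitely many isometry classes. It remains to show that, for a given $h_0 \in \mathcal{H}$, only finitely many $h \in \mathcal{H}$ satisfy $\beta_h \simeq \beta_{h_0}$.

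For such $h$, Lemma \ref{L-Lewis}(i), applied to $h \perp -h_0$, gives a quadratic form $r_h$ over $K$ with
$$
h - h_0 = r_h\qf{i} \ \text{ in } W^-(D) \qquad \text{and} \qquad \dim r_h \leq 2n.
$$
By Lemma \ref{L-Local}(ii), the form $q_h = \qf{1,-a}\, r_h$ satisfies the hypothesis of Theorem \ref{T-Lift}. Hence $q_h$ is congruent modulo $N \cdot W(K)$ to a form of dimension $\leq 20n + 20$ that is unramified at all $v \in V$. By Corollary \ref{C-Quad} for $K$, the forms $q_h$ therefore lie in finitely many classes modulo $N \cdot W(K)$. Finally, if $q_h \equiv q_{h'}$, then Lemma \ref{L-Lewis}(ii) gives
$$
h - h' = (r_h - r_{h'})\qf{i} = 0 \ \text{ in } W^-(D),
$$
so $h \simeq h'$. Thus $\mathcal{H}$ is finite. \hfill $\Box$

\vskip3mm

\noindent {\it Proof of Theorem \ref{T-Genus}.} This deduction is the one given in \cite[\S5]{Rap}. Let $G = \Spin_m(q)$ with $m \geq 10$. For odd $m$, the genus is finite by \cite[Theorem 1.2]{Spinor}. For even $m$, \cite[Proposition 5.3]{Spinor} implies that each member of $\gen_K(G)$ is either the spinor group of an $m$-dimensional quadratic form or one of the groups $\tilde{G}$ of Theorem \ref{T-Main}, with $n = m/2$. By \cite[Corollary 1.2]{CRR-MaxTori}, all members of $\gen_K(G)$ have good reduction outside a fixed finite subset of a given divisorial set, and hence at all places of a smaller divisorial set. Theorems \ref{T-CRR} and \ref{T-Main} now apply. \hfill $\Box$

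\section{Proof of Theorem \ref{T-Lift}}\label{S:Lift}

We correct $q$ twice by multiples of $N$. The first correction moves all residues into $I^3$, where they are detected by their signatures. The second makes these signatures vanish.

\vskip3mm

\noindent {\bf Step 1. Moving the residues into $I^3$.} For $v \in V_A$, write $\partial_v q = N\rho_v$, taking $\rho_v = 0$ for almost all $v$. Let $\alpha \in A$ be the product of prime elements corresponding to those $v$ for which $\dim \rho_v$ is odd, and set $q_1 = q \perp N\qf{\alpha}$. Then $\dim q_1 = \dim q + 4$, and
\begin{equation}\label{E:I3}
\partial_v q_1 = N(\rho_v + \partial_v\qf{\alpha}) \in N \cdot I(K^{(v)}) \subset I(K^{(v)})^3 \qquad \text{for all } v \in V_A.
\end{equation}
If no $K^{(v)}$ has a real place, then $q_1$ is unramified by (HM), and we take $q' = q_1$. This covers the case of positive characteristic. From now on, we assume that some $K^{(v)}$ has a real place.

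\vskip3mm

\noindent {\bf Step 2. Signatures on the real curve.} Let $Y$ be the smooth projective curve over $\Q$ with function field $K$ (it need not be geometrically connected). Then $\Omega = Y(\R)$ is a nonempty finite union of circles. We call a point of $\Omega$ {\it algebraic} if it lies over a closed point of $Y$. The subset $\Omega_A = \mathrm{Hom}(A,\R)$ is the complement of finitely many algebraic points. The algebraic points of $\Omega_A$ correspond to the pairs consisting of a place $v \in V_A$ and a real embedding of $K^{(v)}$.

For a form $\psi = \qf{f_1, \dots, f_m}$ over $K$, the function $\sgn \psi = \sum \sgn f_l$ is defined and locally constant on $\Omega$ outside finitely many algebraic points. Equalities between such functions are understood to hold outside a finite set. Let $x \in \Omega_A$ be an algebraic point over $v$. The uniformizer $\pi$ at $v$ is a local coordinate at $x$. Write $\psi \simeq \psi_0 \perp \qf{\pi}\psi_1$, where $\psi_0$ and $\psi_1$ are diagonal forms whose entries are units at $v$. Their signatures are constant near $x$, while $\pi$ changes sign. Hence
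\begin{equation}\label{E:jump}
\text{the jump of } \sgn \psi \text{ at } x \text{ is } \pm 2 \sgn_x(\partial_v \psi),
\end{equation}
where $\sgn_x$ is the signature at the real embedding of $K^{(v)}$ given by $x$.

\begin{lemma}\label{L-Real}
Let $U \subset \Omega$ be a subset whose boundary consists of finitely many algebraic points. Then there is an orthogonal sum $\varphi_U$ of two 2-fold Pfister forms over $K$ whose signature is $4$ on $U$ and $0$ outside $U$.
\end{lemma}

\begin{proof}
By weak approximation, choose $f \in K^{\times}$ with a simple zero at every boundary point of $U$. Let $\Omega^+$ be the set where $f$ is defined and positive. We claim that $\Omega^+ \cap U$ and $\Omega^+ \setminus U$ have disjoint closures. Indeed, a common point would lie on the boundary of $U$, and so would be a simple zero of $f$. A small neighborhood of it meets $\Omega^+$ in a single interval containing no boundary point of $U$. This interval lies entirely inside or entirely outside $U$, a contradiction.

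Embed $Y$ in a projective space over $\Q$ with coordinates $x_l$. The functions $x_k x_l / \sum_m x_m^2$ belong to $K$, are continuous on $\Omega$, and separate its points. By the Stone--Weierstrass theorem, the $\Q$-algebra they generate is dense in the space of continuous real functions on $\Omega$. So there is $g \in K^{\times}$ that is positive on $\Omega^+ \cap U$ and negative on $\Omega^+ \setminus U$. The signature of $\qf{1,f}\qf{1,g}$ is $4$ on $U \cap \{f > 0\}$ and $0$ elsewhere. The same construction with $-f$ in place of $f$ gives the second Pfister form.
\end{proof}

\noindent {\bf Step 3. Removing the jumps.} Since $a, b \in A^{\times}$, the function $\sgn N$ is constant on each connected component of $\Omega_A$, with value $0$ or $4$. By (\ref{E:I3}) and (\ref{E:jump}), the function $\sgn q_1$ has no jumps on the components where $\sgn N = 0$, and its jumps on the other components are multiples of $16$. Let $c$ be the locally constant function on $\Omega_A$ whose value on each component is the minimum of $\sgn q_1$ there. Then
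$$
\sgn q_1 = c + 16 s,
$$
where $s$ is a step function that vanishes wherever $\sgn N = 0$ and takes values in $\{0, 1, \dots, d\}$, with $d = \lfloor (\dim q_1)/8 \rfloor$. Apply Lemma \ref{L-Real} to the sets $U_t = \{x \in \Omega_A \mid s(x) \geq t\}$, and put
$$
\varphi = \varphi_{U_1} \perp \dots \perp \varphi_{U_d} \qquad \text{and} \qquad q' = q_1 \perp -N\varphi.
$$
Then $q' \equiv q$ modulo $N \cdot W(K)$, and
$$
\dim q' = \dim q_1 + 32d \leq 5 \dim q_1 = 5 \dim q + 20.
$$

Since $\varphi$ is a sum of 2-fold Pfister forms, \S2.2 and (\ref{E:I3}) show that $\partial_v q' \in I(K^{(v)})^3$ for all $v \in V_A$. On the other hand, $\sgn \varphi = 4s$, so $\sgn q' = c$ has no jumps on $\Omega_A$. By (\ref{E:jump}), each $\partial_v q'$ has signature $0$ at every real place of $K^{(v)}$. Therefore $\partial_v q' = 0$ by (HM). This proves Theorem \ref{T-Lift}, and with it Theorems \ref{T-Main} and \ref{T-Genus}. \hfill $\Box$

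\end{document}
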